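# Unitary Highest Weight Modules over Kac–Moody Algebras of Indefinite Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the classification problem of Jakobsen and Kac for all indecomposable Kac–Moody algebras of indefinite type, symmetrizable or not. A nontrivial unitary module which has a highest weight for some Borel subalgebra, standard or not, belongs to the compact real form and is an ordinary integrable module of highest or lowest weight. We also prove that the non-compact forms have no nontrivial irreducible unitary weight module with a nonzero finite-dimensional weight space, and no nontrivial unitary weight module of positive energy.

## Introduction

The integrable highest weight modules of a Kac–Moody algebra are unitary for the compact real form. This was proved by Garland for affine algebras [G], by Kac and Peterson for symmetrizable algebras [KP], and recently by Chen, Su and Yang in general [CSY].

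In 1985 Jakobsen and Kac [JK1] considered a wider problem. An infinite root system has sets of positive roots which are not conjugate to the standard one or to its negative, and each of them defines highest weight modules. One can also change the real form. The problem is to find all the unitarizable modules obtained in this way. In finite type, the answer for the non-compact forms is the classification of Enright, Howe and Wallach [EHW] and Jakobsen [J]. In affine type, Jakobsen and Kac found new families, among them modules for loops in $su(n,1)$. Chari and Pressley added a further family [CP]; see also [JK2]. Neeb studied unitary highest weight modules of locally finite and locally affine algebras ([N1], [N2]).

We treat the remaining type, the indefinite one. The standard Borel subalgebra is already considered in [JK1], and we claim no novelty for that case. Non-standard Borel subalgebras exist even in rank 2 (see [CFF]), and we know of no earlier classification of their unitarizable modules.

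It turns out that no new modules appear (Theorem 6.2). We do not need a list of the sets of positive roots. We only use that, for each root $\gamma$, one of $\mathfrak g_\gamma$ and $\mathfrak g_{-\gamma}$ kills the generating vector. No invariant bilinear form on $\mathfrak g$ is assumed.

For the non-compact forms we prove more (Theorem 4.4). The derived algebra kills every finite-dimensional weight space of a unitary weight module, and it kills the whole module if the weights lie in a half-space. Both statements fail in finite type, because of the holomorphic discrete series.

The proofs have two parts. First, a *non-compact* imaginary root in a hyperbolic subalgebra of rank 2 gives a copy of the *compact* algebra $su(2)$. The same reversal of signs lies behind the principal $so(1,2)$ of [NO]. We show that a highest weight vector for this $su(2)$ is killed by the whole rank 2 subalgebra. Second, for the compact form, each such subalgebra imposes a quadratic inequality on the highest weight. We show that these inequalities together force the weight into the Tits cone or its negative (Theorem 5.3).

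Subalgebras attached to real roots whose difference is not a root are used in [FN] and [N2], and limits of roots are studied in [HLR]. Testing an $sl_2$-constraint along an infinite family of roots is also the way isotropic roots are shown to lie in the radical in [MY, Prop. 3.4]. In the final section we discuss the hypotheses.

## §1 Definition of a polarized vector

Throughout the paper, $A=(a_{ij})_{i,j\in I}$ is an indecomposable generalized Cartan matrix of indefinite type, with $I$ finite. We use the notation of [K]. Thus
$$\mathfrak g=\mathfrak g(A)=\mathfrak h\oplus\bigoplus_{\gamma\in\Delta}\mathfrak g_\gamma$$
is the complex Kac–Moody algebra, with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$, root lattice $Q$ and Weyl group $W$. Put $\mathfrak g'=[\mathfrak g,\mathfrak g]$ and
$$E=\bigoplus_i\mathbb R\alpha_i^\vee,\qquad E_+=\sum_i\mathbb R_{\ge0}\alpha_i^\vee .$$
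The reflection in a real root $\alpha$ is $s_\alpha$, and $s_i=s_{\alpha_i}$. We call $\lambda\in\mathfrak h^*$ *integral* if all $\lambda(\alpha_i^\vee)$ are integers.

We use the following standard facts.

**(K1)** Let $\alpha$ be a real root. Then $\dim\mathfrak g_\alpha=1$, $\operatorname{ad}\mathfrak g_\alpha$ is locally nilpotent, and $n\alpha\notin\Delta$ for $|n|\ge2$. If $\alpha>0$, then $\alpha^\vee\in E_+$. There are infinitely many real roots. (See [K, §5.1 and Prop. 4.9].)

**(K2)** For real roots $\alpha,\gamma$, the integers $\alpha(\gamma^\vee)$ and $\gamma(\alpha^\vee)$ are both zero, both positive or both negative. (See, e.g., [N2, Prop. 1.3].)

**(K3)** There are $c\in\sum_i\mathbb Z_{>0}\alpha_i^\vee$ and $d\in\sum_i\mathbb Z_{>0}\alpha_i$ with $\alpha_j(c)<0$ and $d(\alpha_j^\vee)<0$ for all $j$. (See [K, Thm 4.3].)

**(K4)** An ideal of $\mathfrak g$ is central or contains $\mathfrak g'$. (See [K, Prop. 1.7].)

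**(K5)** Let $i_0,\dots,i_r$ be a path of distinct vertices in the Dynkin diagram, and let $\alpha=s_{i_r}\cdots s_{i_1}\alpha_{i_0}$. Then $\alpha$ and $\alpha^\vee$ are positive, have support $\{i_0,\dots,i_r\}$, and have coefficient $1$ at $i_0$. (This follows by induction on $r$.)

Let $\omega:x\mapsto x^*$ be an antilinear anti-involution of $\mathfrak g$, so that $[x,y]^*=[y^*,x^*]$. *We always assume that $\omega(\mathfrak h)=\mathfrak h$.* The corresponding real form is $\{x\mid x^*=-x\}$.

A $\mathfrak g$-module $V$ is *unitary* if it has a positive definite Hermitian form with $\langle xu,v\rangle=\langle u,x^*v\rangle$. It is a *weight module* if $\mathfrak h$ acts diagonalizably; the weight spaces $V_\mu$ may be infinite-dimensional. We call $V$ *trivial* if $\mathfrak g'V=0$.

**Definition 1.1.** A nonzero weight vector $v$ is *polarized* if, for every $\gamma\in\Delta$, we have $\mathfrak g_\gamma v=0$ or $\mathfrak g_{-\gamma}v=0$.

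**Remark 1.2.** The setting of Jakobsen and Kac is as follows. A *set of positive roots* is a subset $\Phi$ with $\Delta=\Phi\sqcup-\Phi$ and $(\Phi+\Phi)\cap\Delta\subset\Phi$. A *parabolic subalgebra* $\mathfrak p$ is a subalgebra containing the Borel subalgebra $\mathfrak h\oplus\bigoplus_{\gamma\in\Phi}\mathfrak g_\gamma$ for some $\Phi$.

Given a character $\lambda$ of $\mathfrak p$, one asks whether there is a unitary module generated by a vector $v\ne0$ with $xv=\lambda(x)v$ for all $x\in\mathfrak p$. If so, we call $(\mathfrak p,\omega,\lambda)$ *unitarizable*. Such a $v$ is polarized, since $\mathfrak g_\gamma=[\mathfrak h,\mathfrak g_\gamma]\subset[\mathfrak p,\mathfrak p]$ for $\gamma\in\Phi$.

For $\mu\in\mathfrak h^*$, put $\bar\mu(h)=\overline{\mu(h^*)}$. Every weight of a unitary module satisfies $\bar\mu=\mu$. Hence distinct weight spaces are orthogonal.

**Lemma 1.3.** *Suppose that there is a nontrivial unitary weight module. Then $\omega(\mathfrak g_\gamma)=\mathfrak g_{-\gamma}$ for all $\gamma$. After rescaling the Chevalley generators, we have*
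$$e_i^*=\varepsilon_if_i,\qquad(\alpha_i^\vee)^*=\alpha_i^\vee,\qquad\varepsilon_i=\pm1.\tag{1.1}$$

*Proof.* By (K4), each $e_i$ acts nontrivially. So $\alpha_i$ is a difference of two weights, and $\bar\alpha_i=\alpha_i$. For $x\in\mathfrak g_\gamma$ and $h\in\mathfrak h$, we have
$$[h,x^*]=[x,h^*]^*=-\bar\gamma(h)x^*=-\gamma(h)x^*.$$
This proves the first statement.

In particular $e_i^*=z_if_i$ with $z_i\ne0$, and so $(\alpha_i^\vee)^*=(z_i/\bar z_i)\alpha_i^\vee$. Since $\bar\alpha_i=\alpha_i$, the number $z_i$ is real. Now replace $e_i$ and $f_i$ by $|z_i|^{-1/2}e_i$ and $|z_i|^{1/2}f_i$. ∎

*From now on we assume (1.1) and $\omega(\mathfrak g_\gamma)=\mathfrak g_{-\gamma}$.* Let $\varepsilon:Q\to\{\pm1\}$ be the homomorphism with $\varepsilon(\alpha_i)=\varepsilon_i$. A root $\gamma$ is *compact* if $\varepsilon(\gamma)=1$, and *non-compact* otherwise. We call $\omega$ *compact* if all $\varepsilon_i=1$.

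Let $\dagger$ be the antilinear anti-involution of $\mathfrak g'$ with $e_i^\dagger=f_i$. Then
$$x^*=\varepsilon(\gamma)x^\dagger\qquad(x\in\mathfrak g_\gamma).$$
The automorphisms $\exp(\operatorname{ad}f_i)\exp(-\operatorname{ad}e_i)\exp(\operatorname{ad}f_i)$ commute with $\dagger$. So for each real root $\alpha$ we can fix $e_\alpha\in\mathfrak g_\alpha$ and $f_\alpha=e_\alpha^\dagger$ with $[e_\alpha,f_\alpha]=\alpha^\vee$.

## §2 Basic properties

By a *triplet of sign $\sigma=\pm1$* we mean an $sl_2$-triplet $(e,h,f)$ in which $e$ is a root vector, $h\in E$ and $e^*=\sigma f$. The reversed triplet $(f,-h,e)$ has the same sign. For a real root $\alpha$, the triplet $(e_\alpha,\alpha^\vee,f_\alpha)$ has sign $\varepsilon(\alpha)$. The first lemma is standard $sl_2$-theory.

**Lemma 2.1.** *Let $V$ be a unitary weight module, and let $(e,h,f)$ be a triplet of sign $\sigma$.*

1. *Let $u\neq0$, $eu=0$ and $hu=mu$. Then $\sigma m\ge0$. If $m=0$, then $fu=0$.*
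2. *If moreover $\sigma=1$, then $m\in\mathbb Z_{\ge0}$ and $f^{m+1}u=0$.*
3. *If $\sigma=1$ and $\dim V_\mu<\infty$, then some power of $e$ kills $V_\mu$.*

*Proof.* Parts (1) and (2) follow from
$$\|f^{n+1}u\|^2=\sigma(n+1)(m-n)\|f^nu\|^2 .$$

For (3), the operator $fe=e^*e$ is self-adjoint on $V_\mu$, so it is diagonalizable. Let $v\in V_\mu$ satisfy $fe\,v=zv$, and put $m=\mu(h)$. By induction, $e^nv$ satisfies $fe\,e^nv=z_ne^nv$ with $z_n=z-nm-n(n+1)$. Hence $\|e^{n+1}v\|^2=z_n\|e^nv\|^2$. For large $n$ we have $z_n<0$, and so $e^nv=0$. ∎

**Definition 2.2.** A *limit coroot* is a nonzero vector $\xi=\lim_l r_l\gamma_l^\vee\in E$, where the $\gamma_l$ are positive real roots, $r_l>0$ and $r_l\to0$. We write $\mathcal L$ for the set of limit coroots.

Clearly $\mathcal L\subset E_+$. Dividing infinitely many positive coroots by their heights and passing to a convergent subsequence, we see that $\mathcal L\ne\emptyset$. Each $w\in W$ makes only finitely many positive roots negative, so $\mathcal L$ is $W$-stable.

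**Lemma 2.3.** *Let $\xi,\eta\in\mathcal L$.*

1. *The orbit $W\xi$ spans $E$.*
2. *There is a real root $\alpha$ with $\alpha(\xi)\ne0$ and $\alpha(\eta)\ne0$.*

*Proof.* By (K3), $d(\xi)<0$. So $S=\{i\mid\alpha_i(\xi)\ne0\}$ is not empty. For the same reason, $T=\{i\mid\alpha_i(\eta)\ne0\}$ is not empty.

(1) The span of $W\xi$ contains $\xi-s_i\xi$, and so it contains $\alpha_i^\vee$ for $i\in S$. If a $W$-stable subspace contains $\alpha_i^\vee$, it contains $\alpha_j^\vee$ for each neighbour $j$ of $i$. The diagram is connected, so the span is $E$.

(2) Take a shortest path $i_0,\dots,i_r$ from $S$ to $T$, where $r=0$ is allowed. Its only vertex in $S$ is $i_0$, and its only vertex in $T$ is $i_r$. So the root in (K5) has the required property. ∎

The next lemma is a variant of the duality between the Tits cone and the imaginary cone (cf. [K, Prop. 5.8]).

**Lemma 2.4.** *Let $\lambda$ be integral and $\lambda\ge0$ on $\mathcal L$. Then $w\lambda$ is dominant for some $w\in W$.*

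*Proof.* Let $C\subset E_+$ be the convex cone generated by $\mathcal L$. It is $W$-stable, and it has interior points by Lemma 2.3(1). Among the points of the coroot lattice in its interior, choose $p$ of minimal height. The point $s_ip=p-\alpha_i(p)\alpha_i^\vee$ is another such point, so $\alpha_i(p)\le0$ for all $i$.

Let $c$ be as in (K3). For a large integer $N$, the lattice point $q=Np+c$ lies in $C$, and $\alpha_i(q)<0$ for all $i$. The numbers $(w\lambda)(q)$, $w\in W$, are nonnegative integers. Choose $w$ for which this number is minimal. Then
$$0\le(s_iw\lambda)(q)-(w\lambda)(q)=-(w\lambda)(\alpha_i^\vee)\,\alpha_i(q),$$
and hence $(w\lambda)(\alpha_i^\vee)\ge0$ for all $i$. ∎

## §3 Hyperbolic pairs

**Definition 3.1.** A pair $(\alpha,\beta)$ of real roots is a *hyperbolic pair of index $k$* if
$$\alpha(\beta^\vee)=\beta(\alpha^\vee)=-k\le-3\qquad\text{and}\qquad\alpha-\beta\notin\Delta .$$

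In that case $(-\alpha,-\beta)$ is also a hyperbolic pair. There are many such pairs, even if $A$ is not symmetrizable.

**Lemma 3.2.** *Let $\alpha,\gamma$ be real roots, and put $n=\alpha(\gamma^\vee)$ and $m=\gamma(\alpha^\vee)$. If $|n|\ge5$, then $(\alpha,s_\gamma\alpha)$ is a hyperbolic pair of index $mn-2$. In particular, every real root $\alpha$ belongs to a hyperbolic pair $(\alpha,\beta)$.*

*Proof.* Put $\beta=s_\gamma\alpha$. Then
$$\beta=\alpha-n\gamma,\qquad\beta^\vee=\alpha^\vee-m\gamma^\vee .\tag{3.1}$$
Hence $\alpha(\beta^\vee)=\beta(\alpha^\vee)=2-mn$, and $mn\ge5$ by (K2). Also, $\alpha-\beta=n\gamma$ is not a root by (K1).

By Lemma 2.3(1), a given $\alpha$ is nonzero at some limit coroot $\lim r_l\gamma_l^\vee$. Then $|\alpha(\gamma_l^\vee)|\to\infty$, which gives the last statement. ∎

Fix a hyperbolic pair $(\alpha,\beta)$ of index $k$. Let $\mathfrak a=\mathfrak a(\alpha,\beta)$ be the subalgebra generated by $e_\alpha,f_\alpha,e_\beta,f_\beta$. We have $[e_\alpha,f_\beta]=[e_\beta,f_\alpha]=0$, and the Serre relations follow from $sl_2$-theory and (K1).

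The Kac–Moody algebra of $\begin{pmatrix}2&-k\\-k&2\end{pmatrix}$ is defined by these relations and is simple [K, Thm 9.11 and Prop. 1.7]. So it is isomorphic to $\mathfrak a$. The subalgebra $\mathfrak a$ is stable under $\omega$ and $\dagger$, and $\dagger$ restricts to its compact anti-involution.

On the plane $P=\mathbb R\alpha\oplus\mathbb R\beta$ define a symmetric form by $(\alpha|\alpha)=(\beta|\beta)=2$ and $(\alpha|\beta)=-k$. For $\gamma=p\alpha+q\beta$, put $h_\gamma=p\alpha^\vee+q\beta^\vee$. Then $\delta(h_\gamma)=(\delta|\gamma)$ for $\delta,\gamma\in P$.

Let $\gamma$ be a root of $\mathfrak a$. Then $\mathfrak a_\gamma\subset\mathfrak g_\gamma$, and $(\gamma|\gamma)\le2$ [K, Prop. 5.2]. The positivity theorem of Kac and Peterson [K, Thm 11.7 with Thm 2.2], applied to $\mathfrak a$, says:
$$[x,x^\dagger]\text{ is a positive multiple of }h_\gamma\quad\text{for }0\ne x\in\mathfrak a_\gamma .\tag{3.2}$$

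Let $t>1$ satisfy $t+t^{-1}=k$. Since $k\ge3$, the number $t$ is irrational. The vectors
$$\varphi=\alpha+t^{-1}\beta,\qquad\psi=\alpha+t\beta$$
are isotropic and span $P$. They satisfy $(\varphi|\psi)=-(t-t^{-1})^2$ and $s_\alpha\varphi=t^{-2}\psi$. For $j\in\mathbb Z$, put
$$\delta_j=\frac{t^j\varphi-t^{-j}\psi}{t-t^{-1}} .\tag{3.3}$$
Then $\delta_0=-\beta$, $\delta_1=\alpha$, and
$$(\delta_i|\delta_j)=t^{i-j}+t^{j-i},\qquad\delta_{j\pm1}=k\delta_j-\delta_{j\mp1}=-s_{\delta_j}\delta_{j\mp1}.\tag{3.4}$$
By induction, each $\delta_j$ is a real root both of $\mathfrak a$ and of $\mathfrak g$, and its coroot is $h_{\delta_j}$. In particular $e_{\delta_j},f_{\delta_j}\in\mathfrak a$.

## §4 Non-compact forms

In this section $V$ is a unitary weight module. Let $(\alpha,\beta)$ be a hyperbolic pair in which $\alpha$ is non-compact. We call a root $\gamma$ of $\mathfrak a$ *special* if it is non-compact and $(\gamma|\gamma)<0$. The negative of a special root is special.

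The roots $\alpha+\beta$, $\alpha+2\beta$ and $2\alpha+\beta$ of $\mathfrak a$ have norms $4-2k$, $10-4k$ and $10-4k$, which are all negative. So $\alpha+2\beta$ is special, and so is one of the other two. Thus *the special roots span $P$.*

Let $\gamma$ be special and $0\neq x\in\mathfrak a_\gamma$. Put $H=2h_\gamma/(\gamma|\gamma)$. By (3.2), both $H$ and $[x,x^*]=-[x,x^\dagger]$ are negative multiples of $h_\gamma$. So, after rescaling $x$,
$$(x,H,x^*)\text{ is a triplet of sign }+1.\tag{4.1}$$

The following is the main step.

**Proposition 4.1.** *Let $\gamma$ be special and $0\ne x\in\mathfrak a_\gamma$. If a weight vector $u\in V$ satisfies $xu=0$, then $\mathfrak au=0$.*

*Proof.* Let $u\ne0$ have weight $\mu$, and normalize $x$ as in (4.1). Replacing $(\alpha,\beta)$ by $(-\alpha,-\beta)$ if necessary, we may assume that $\gamma=p\alpha+q\beta$ with $p,q\ge0$. Since $(\gamma|\gamma)=2(p-tq)(p-t^{-1}q)<0$, we have $t^{-1}q<p<tq$. Hence
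$$(\gamma|\varphi)=(1-t^{-2})(p-tq)<0,\qquad(\gamma|\psi)=(t-t^{-1})(q-tp)<0 .$$
Put $\theta_j=\delta_j$ for $j\ge1$, and $\theta_j=-\delta_j$ for $j\le0$. By (3.3),
$$(\gamma|\theta_j)\to-\infty\qquad\text{as }|j|\to\infty .$$

For large $|j|$, the vector $\gamma-\theta_j$ has norm greater than 2. So it is neither zero nor a root of $\mathfrak a$, and $[x,f_{\theta_j}]=0$. Thus $x$ kills $f_{\theta_j}u$. On this vector $H$ acts by
$$\mu(H)-\frac{2(\gamma|\theta_j)}{(\gamma|\gamma)},$$
which tends to $-\infty$. By (4.1) and Lemma 2.1(1), there is $N\ge1$ such that
$$f_{\theta_j}u=0\qquad\text{for all }|j|\ge N.\tag{4.2}$$

Next we show that $\mu$ vanishes on $\alpha^\vee$ and $\beta^\vee$. By (3.4), the pair $(\varepsilon(\delta_j),\varepsilon(\delta_{j+1}))$ is obtained from the preceding pair by a fixed permutation of $\{\pm1\}^2$. So $\varepsilon(\theta_j)$ is periodic in $j$. Since $\varepsilon(\theta_1)=-1$, there are non-compact roots $\theta=\theta_i$ and $\theta'=\theta_j$ with $i\ge N$ and $j\le-N$. Apply Lemma 2.1(1) to the reversed triplets of $\theta$ and $\theta'$, which have sign $-1$. We get
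$$\mu(h_\theta)\ge0,\qquad\mu(h_{\theta'})\ge0 .$$

By (3.4), $(\theta|\theta')<-2$. So $\theta$ and $\theta'$ are linearly independent, and $y=[f_\theta,f_{\theta'}]\neq0$ by $sl_2$-theory. We have $yu=0$ by (4.2). The root $-\theta-\theta'$ is compact, so $y^*=y^\dagger$. Therefore
$$0\le\|y^*u\|^2=\langle[y,y^\dagger]u,u\rangle .$$
By (3.2), this means that $\mu(h_\theta)+\mu(h_{\theta'})\le0$. Hence $\mu(h_\theta)=\mu(h_{\theta'})=0$, and so $\mu(h_\nu)=0$ for all $\nu\in P$.

Now (4.2) and Lemma 2.1(1) give $e_{\theta_j}u=0$ for $|j|\ge N$. So the annihilator of $u$, which is a subalgebra, contains the root spaces of $\pm\delta_N$ and $\pm\delta_{N+1}$. Since $\delta_{j-1}=-s_{\delta_j}\delta_{j+1}$, descending induction shows that it contains the root spaces of $\pm\delta_j$ for all $j\le N$. Taking $j=0,1$, we get $\mathfrak au=0$. ∎

**Corollary 4.2.** *Let $x$ be as in Proposition 4.1. If some power of $x$ kills a weight vector $v$, then $\mathfrak av=0$.*

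*Proof.* Let $v\neq0$, and let $n\ge0$ be maximal with $u=x^nv\ne0$. Then $\mathfrak au=0$ by Proposition 4.1. If $n\ge1$, then $\|u\|^2=\langle x^{n-1}v,x^*u\rangle=0$, a contradiction. Hence $u=v$. ∎

**Lemma 4.3.** *Suppose that $\omega$ is not compact. If a weight vector $v$ is killed by $\mathfrak g_\alpha$ for every non-compact real root $\alpha$, then $\mathfrak g'v=0$.*

*Proof.* Let $v\ne0$ have weight $\mu$. Then $\mu(\alpha^\vee)=0$ for every non-compact real root $\alpha$. We must show that $e_jv=f_jv=0$ when $\alpha_j$ is compact.

Take a shortest path $i_0,\dots,i_r=j$ from the set of non-compact vertices to $j$. Then $r\ge1$, and the vertices $i_1,\dots,i_r$ are compact. Put $\alpha=s_{i_{r-1}}\cdots s_{i_1}\alpha_{i_0}$. By (K5), both $\alpha$ and $s_j\alpha$ are non-compact, $\alpha_j(\alpha^\vee)<0$, and $\alpha-\alpha_j$ is neither zero nor a root. From
$$0=\mu(s_j\alpha^\vee)=\mu(\alpha^\vee)-\alpha_j(\alpha^\vee)\mu(\alpha_j^\vee)$$
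we get $\mu(\alpha_j^\vee)=0$.

The vector $f_jv$ is killed by $e_\alpha$, and $\alpha^\vee$ acts on it by $-\alpha_j(\alpha^\vee)>0$. The triplet of $\alpha$ has sign $-1$, so $f_jv=0$ by Lemma 2.1(1). Since $\mu(\alpha_j^\vee)=0$, the same lemma gives $e_jv=0$. ∎

Thus we obtain the following.

**Theorem 4.4.** *Suppose that $\omega$ is not compact, and let $V$ be a unitary weight module.*

1. *Every polarized vector of $V$ is killed by $\mathfrak g'$.*
2. *Every finite-dimensional weight space of $V$ is killed by $\mathfrak g'$.*
3. *Let $h_0\in\mathfrak h$ be such that the numbers $\alpha_i(h_0)$ are real and not all zero. If $\operatorname{Re}\mu(h_0)$ is bounded above, or bounded below, on the weights $\mu$ of $V$, then $V$ is trivial.*

*Proof.* (1), (2) Let $v$ be polarized, or let it lie in a finite-dimensional weight space. Let $\alpha$ be any non-compact real root. Choose a hyperbolic pair $(\alpha,\beta)$ by Lemma 3.2, a special root $\gamma$, and $0\ne x\in\mathfrak a_\gamma$.

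In the first case, $x$ or $x^*\in\mathfrak a_{-\gamma}$ kills $v$. In the second case, a power of $x$ kills $v$, by (4.1) and Lemma 2.1(3). In both cases $\mathfrak av=0$ by Corollary 4.2, and so $\mathfrak g_\alpha v=0$. Now apply Lemma 4.3.

(3) The non-compact real roots span $\mathbb R\otimes Q$. Indeed, in the proof of Lemma 4.3, $s_j\alpha-\alpha$ is a nonzero multiple of the compact root $\alpha_j$. So there is a non-compact real root $\alpha$ with $\alpha(h_0)\ne0$.

Choose a hyperbolic pair $(\alpha,\beta)$. The special roots span $P$, so $\gamma(h_0)\ne0$ for some special $\gamma$. By the bound on the weights, one of $\mathfrak a_\gamma$ and $\mathfrak a_{-\gamma}$ acts locally nilpotently on $V$. Hence $\mathfrak aV=0$ by Corollary 4.2, and $\mathfrak g'V=0$ by (K4). ∎

**Corollary 4.5.** *Let $V$ be a nontrivial irreducible unitary weight module with $0<\dim V_\mu<\infty$ for some $\mu$. Then $\omega$ is compact and $V$ is integrable.*

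*Proof.* The space $V_\mu$ generates $V$, so $\omega$ is compact by Theorem 4.4(2). By Lemma 2.1(3), some powers of $e_i$ and $f_i$ kill $V_\mu$. Since $\operatorname{ad}e_i$ and $\operatorname{ad}f_i$ are locally nilpotent, $V$ is integrable. ∎

## §5 A criterion for the Tits cone

This section concerns only roots and weights. Let $\lambda$ be integral. We consider the following condition.

**(H)** For every hyperbolic pair $(\alpha,\beta)$, of index $k$ say,
$$\lambda(\alpha^\vee)^2+\lambda(\beta^\vee)^2+k\,\lambda(\alpha^\vee)\lambda(\beta^\vee)\ge0 .$$

First we show that a single reflection cannot reverse the sign of $\lambda$ at a limit coroot.

**Lemma 5.1.** *Assume (H). Then $\lambda(\xi)\,\lambda(s_\alpha\xi)\ge0$ for every $\xi\in\mathcal L$ and every real root $\alpha$.*

*Proof.* This is clear if $\alpha(\xi)=0$. Otherwise write $\xi=\lim r_l\gamma_l^\vee$, and put
$$a=\lambda(\alpha^\vee),\qquad z_l=\lambda(\gamma_l^\vee),\qquad n_l=\alpha(\gamma_l^\vee),\qquad m_l=\gamma_l(\alpha^\vee).$$
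Then $|n_l|\to\infty$. For large $l$, apply (H) to the pair $(\alpha,s_{\gamma_l}\alpha)$, which has index $m_ln_l-2$. By (3.1), this gives
$$m_l^2z_l^2+m_ln_l\,a\,(a-m_lz_l)\ge0 .$$
Multiplying by $r_l^2/m_l^2$, we get
$$(r_lz_l)^2-a\,(r_ln_l)(r_lz_l)+a^2\,\frac{r_l}{m_l}\,(r_ln_l)\ge0 .$$
Here $r_lz_l\to\lambda(\xi)$ and $r_ln_l\to\alpha(\xi)$. Also $r_l/m_l\to0$, because $m_l$ is a nonzero integer. In the limit we obtain $\lambda(\xi)\bigl(\lambda(\xi)-a\,\alpha(\xi)\bigr)\ge0$, which is the claim. ∎

The sign could still change along a chain of reflections, by passing through zero. We exclude this by using the irrationality of $t$.

**Proposition 5.2.** *Assume (H). Then $\lambda\ge0$ on $\mathcal L$, or $\lambda\le0$ on $\mathcal L$.*

*Proof.* Suppose that $\lambda(\xi)>0>\lambda(\eta)$ for some $\xi,\eta\in\mathcal L$. By Lemma 2.3(2), there is a real root $\alpha$ with $\alpha(\xi)\ne0$ and $\alpha(\eta)\ne0$.

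Write $\xi=\lim r_l\gamma_l^\vee$. For large $l$ we have $|\alpha(\gamma_l^\vee)|\ge5$ and $\lambda(\gamma_l^\vee)\ne0$. Fix such an $l$, and put $\beta=s_{\gamma_l}\alpha$. Then $(\alpha,\beta)$ is a hyperbolic pair. By (3.1), the integers $\lambda(\alpha^\vee)$ and $\lambda(\beta^\vee)$ are not both zero.

We use the notation of §3 for this pair. Put $\rho_j=(t-t^{-1})t^{-j}$. By (3.3), as $j\to+\infty$,
$$\rho_j\to0,\qquad\rho_j\delta_j\to\varphi,\qquad\rho_j\delta_j^\vee\to h_\varphi .$$
Each $\delta_j$ is a positive or a negative root of $\mathfrak g$, so $h_\varphi$ or $-h_\varphi$ lies in $\mathcal L$. Replacing $(\alpha,\beta)$ by $(-\alpha,-\beta)$ if necessary, we may assume that $h_\varphi\in\mathcal L$. Put $\varphi'=s_\alpha\varphi=t^{-2}\psi$. Then $h_{\varphi'}=s_\alpha h_\varphi$ also lies in $\mathcal L$.

Since $t$ is irrational, the numbers
$$\lambda(h_\varphi)=\lambda(\alpha^\vee)+t^{-1}\lambda(\beta^\vee),\qquad\lambda(h_{\varphi'})=t^{-2}\bigl(\lambda(\alpha^\vee)+t\,\lambda(\beta^\vee)\bigr)$$
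are nonzero. By Lemma 5.1 they have the same sign. Replacing $\lambda$ by $-\lambda$ and exchanging $\xi$ with $\eta$ if necessary, we may assume that both are positive.

Now consider the vectors $\rho_j^2\,s_{\delta_j}\eta$. They lie in $E_+$, because $\mathcal L$ is $W$-stable. By Lemma 5.1, $\lambda$ is nonpositive on them. As $j\to+\infty$,
$$\rho_j^2\,s_{\delta_j}\eta=\rho_j^2\eta-(\rho_j\delta_j)(\eta)\,\rho_j\delta_j^\vee\longrightarrow-\varphi(\eta)\,h_\varphi .$$
The limit lies in $E_+$, so $\varphi(\eta)\le0$. The value of $\lambda$ on the limit is nonpositive, so $\varphi(\eta)\ge0$. Thus $\varphi(\eta)=0$.

The same argument, with the roots $s_\alpha\delta_j$ in place of $\delta_j$, gives $\varphi'(\eta)=0$. Since $\varphi$ and $\varphi'$ span $P$, we get $\alpha(\eta)=0$, a contradiction. ∎

Combining this with Lemma 2.4, we have:

**Theorem 5.3.** *If an integral weight $\lambda$ satisfies (H), then $\lambda$ or $-\lambda$ is $W$-conjugate to a dominant weight.*

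## §6 Classification of unitary highest weight modules

**Lemma 6.1.** *Let $\omega$ be compact, and let $V$ be a unitary module generated by a polarized vector $v$ of weight $\lambda$. Then $V$ is integrable, and $\lambda$ is integral and satisfies (H).*

*Proof.* For each real root $\alpha$, one of $e_\alpha$ and $f_\alpha$ kills $v$. By Lemma 2.1(2), $\lambda(\alpha^\vee)\in\mathbb Z$, and a power of the other one kills $v$. By (K1), both act locally nilpotently on $V$.

Let $(\alpha,\beta)$ be a hyperbolic pair of index $k$. Let $\gamma$ be a root of $\mathfrak a$ with $\lambda(h_\gamma)\ge0$, and let $x\in\mathfrak a_\gamma$. We claim that $xv=0$. If not, then $x^\dagger v=0$, since $v$ is polarized. Then (3.2) gives
$$\|xv\|^2=-\langle[x,x^\dagger]v,v\rangle\le0,$$
a contradiction.

By the claim and the Poincaré–Birkhoff–Witt theorem, every weight of $U(\mathfrak a)v$ has the form $\lambda+\nu$ with $\nu\in P$ and $\lambda(h_\nu)\le0$. Put $a=\lambda(\alpha^\vee)$ and $b=\lambda(\beta^\vee)$. By integrability,
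$$s_\alpha s_\beta\lambda=\lambda-(a+kb)\alpha-b\beta$$
is a weight of $U(\mathfrak a)v$. Hence $-(a+kb)a-b^2\le0$, which is (H). ∎

For a dominant integral weight $\Lambda$, let $L^+(\Lambda)$ be the irreducible module of highest weight $\Lambda$, and let $L^-(\Lambda)$ be the irreducible module of lowest weight $-\Lambda$. Both are taken with respect to the standard Borel subalgebra. A nonzero vector of $L^\pm(\Lambda)$ with weight in $\pm W\Lambda$ is called *extremal*.

Recall that in an integrable module the operator $\exp(f_i)\exp(-e_i)\exp(f_i)$ preserves submodules, maps $V_\mu$ onto $V_{s_i\mu}$, and conjugates the action of $\mathfrak g_\gamma$ into that of $\mathfrak g_{s_i\gamma}$ [K, §3.8]. So it maps polarized vectors to polarized vectors.

We can now state the classification.

**Theorem 6.2.** *Let $A$ be an indecomposable generalized Cartan matrix of indefinite type, and let $\omega$ be an antilinear anti-involution of $\mathfrak g(A)$ with $\omega(\mathfrak h)=\mathfrak h$. Let $V$ be a nontrivial unitary module generated by a polarized vector $v$. Then:*

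1. *$\omega$ is compact;*
2. *$V\cong L^+(\Lambda)$ or $V\cong L^-(\Lambda)$ for a dominant integral weight $\Lambda$ with $\bar\Lambda=\Lambda$;*
3. *$v$ is extremal.*

*Conversely, if $\omega$ is compact and $\Lambda=\bar\Lambda$ is dominant integral, then $L^\pm(\Lambda)$ is unitary and its extremal vectors are polarized.*

*Proof.* The module $V$ is a weight module, so Lemma 1.3 applies. By Theorem 4.4(1), $\omega$ is compact. Let $\lambda$ be the weight of $v$. By Lemma 6.1 and Theorem 5.3, $V$ is integrable and $w\lambda=\pm\Lambda$ for some $w\in W$ and some dominant integral $\Lambda$. We treat the sign $+$; the other case is symmetric.

By the remark before the theorem, $V$ is generated by a polarized vector $v'$ of weight $\Lambda$. In particular $\bar\Lambda=\Lambda$. For each $i$, we have $e_iv'=0$ or $f_iv'=0$. In the second case,
$$\|e_iv'\|^2=-\Lambda(\alpha_i^\vee)\|v'\|^2\le0 .$$
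So $e_iv'=0$ for all $i$, and hence $V_\Lambda=\mathbb Cv'$.

A proper submodule has no vector of weight $\Lambda$. So it is orthogonal to $v'$, and therefore to $U(\mathfrak g)v'=V$. Thus $V$ is irreducible and $V\cong L^+(\Lambda)$. The vector $v$ has weight $w^{-1}\Lambda$, so it is extremal.

For the converse, the fixed space of $\omega$ in $\mathfrak h$ is a real realization of $A$, and $\Lambda$ is real on it. So $L^\pm(\Lambda)$ has a positive definite contravariant form, by [K, Thm 11.7] if $A$ is symmetrizable and by [CSY, Prop. 4.2] in general. The highest or lowest weight vector is polarized, and hence so is every extremal vector. ∎

By Remark 1.2, this answers the problem of Jakobsen and Kac.

**Corollary 6.3.** *Let $\mathfrak p$ be a parabolic subalgebra for any set of positive roots, and let $\lambda$ be a character of $\mathfrak p$. Then $(\mathfrak p,\omega,\lambda)$ is unitarizable with a nontrivial module if and only if $\omega$ is compact and $\mathfrak p$ acts by $\lambda$ on an extremal vector of some nontrivial $L^\pm(\Lambda)$ with $\Lambda=\bar\Lambda$ dominant integral.*

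## §7 A note on the hypotheses

**Remark 7.1.** If $A$ is symmetrizable, then Corollary 6.3 holds for every subalgebra $\mathfrak p$ with $\mathfrak h\subset\mathfrak p$ and $\mathfrak p+\omega(\mathfrak p)=\mathfrak g$, even if $\mathfrak p$ is not a sum of full root spaces.

To see this, let $v$ be a generator on which $\mathfrak p$ acts by $\lambda$, in a nontrivial unitary module. Put $\mathfrak p_\gamma=\mathfrak p\cap\mathfrak g_\gamma$. Then $\mathfrak g_\gamma=\mathfrak p_\gamma+\omega(\mathfrak p_{-\gamma})$, and $\mathfrak p_{\pm\gamma}v=0$. For $x\in\mathfrak g_\gamma$, the standard invariant form of $\mathfrak g$ gives
$$\|x^*v\|^2-\|xv\|^2=\varepsilon(\gamma)\,(\lambda|\gamma)\,(x|x^\dagger)\,\|v\|^2,$$
and $(x|x^\dagger)\ge0$. Changing the sign of $\gamma$ if necessary, assume that $\varepsilon(\gamma)(\lambda|\gamma)\ge0$. Then $\omega(\mathfrak p_{-\gamma})$ kills $v$, and so $\mathfrak g_\gamma v=0$. Hence $v$ is polarized. We make no claim about such subalgebras when $A$ is not symmetrizable.

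**Remark 7.2.** In the affine case it matters whether one works with $\mathfrak g$ or with $\mathfrak g'$. Here it does not: Theorem 6.2 holds for $\mathfrak g'$-modules, with $\omega$ given by (1.1) and with weights taken relative to $\mathfrak h\cap\mathfrak g'$. The arguments leading to it evaluate weights only on $E$. The equality $V_\Lambda=\mathbb Cv'$ also remains true, because every positive root is negative on the element $c$ of (K3).

**Remark 7.3.** In Corollary 4.5 one cannot conclude that $V$ has a highest or lowest weight. Penta [P] decomposed the rank 3 Feingold–Frenkel algebra under a rank 2 subalgebra with $k=3$. At nonzero levels he found irreducible integrable modules which are of neither kind. They have finite-dimensional weight spaces, and they are unitary for the compact form, since the contravariant form of the larger algebra is positive definite on its root spaces. By Theorem 6.2, these modules contain no polarized vector. So they are not highest weight modules for any Borel subalgebra in the sense of Remark 1.2.
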